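# A short proof of the classification of stochastic realisations of Ito polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkland and Šmigoc classified the stochastic matrices whose characteristic polynomial is a reduced Ito polynomial of Type 0 or I, and the sparsest such matrices for Types II and III. Verbeken and Ginis recently removed the sparsity assumption. Except in Type I, these proofs rest on the theorems of Karpelevič and of Dmitriev and Dynkin. We give one short proof for all four types, with no sparsity assumption, that uses neither theorem. Its only tools are the cycle expansion of the determinant and the Cauchy–Schwarz inequality. It needs no coprimality hypothesis, and it identifies two small cases in which the original statements need correcting.

## 1. Introduction

Throughout, $q,d,s$ are positive integers with $s>q$ and $|s-qd|<q$. Put
$$n=\max(s,qd),\qquad m=|s-qd|.$$
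Then $m<q$, $n<(d+1)q$ and $n<s+q$. Let $0<\alpha<1$ and $\beta=1-\alpha$. The endpoints $\alpha=0,1$ are discussed in Section 7.

A *realisation* is an $n\times n$ row-stochastic matrix $A$ with
$$\det(I-xA)=(1-\beta x^q)^d-\alpha^dx^s. \tag{1}$$
The corresponding characteristic polynomials include the following four families.

| Type | Parameters | $\det(\lambda I-A)$ |
|---|---|---|
| 0 | $q=1$, $s=d=n$ | $(\lambda-\beta)^n-\alpha^n$ |
| I | $d=1$, $q<s=n<2q$ | $\lambda^n-\beta\lambda^{n-q}-\alpha$ |
| II | $d\ge2$, $s<qd=n$ | $(\lambda^q-\beta)^d-\alpha^d\lambda^m$ |
| III | $d\ge2$, $qd<s=n$ | $\lambda^m(\lambda^q-\beta)^d-\alpha^d$ |

When $\gcd(q,s)=1$ these are the *reduced Ito polynomials* of degree $n$. They describe arcs of the boundary of the Karpelevič region $\Theta_n$, the set of eigenvalues of $n\times n$ stochastic matrices [4, 5, 6].

### Previous results

Kirkland and Šmigoc [8] described all realisations of Types 0 and I, and the sparsest realisations of Types II and III. They also conjectured a description of all Type III realisations. In 2026 Verbeken and Ginis proved that conjecture [10] and classified all Type II realisations [11].

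For Types 0, II and III, these proofs start from a theorem of Dmitriev and Dynkin [2]. It confines a stochastic matrix with an eigenvalue in $\Theta_n\setminus\Theta_{n-1}$, after relabelling, to two consecutive cyclic diagonals. The required eigenvalue comes from Karpelevič's theorem. In Type II, showing that it lies outside $\Theta_{n-1}$ takes a further analytic argument, given in [11] using [7]. After this reduction, [10] uses the Motzkin–Straus theorem [9] and its equality case, and [11] uses a circular separation theorem.

### What is new

We derive the pattern of $A$ directly from (1), without locating any eigenvalue other than $1$. One lemma determines the cycle structure for all types at once, before anything is known about the pattern. Two short graph arguments, for $s=n$ and $s<n$, then give the matrix.

This proves the classification theorems of [8], [10] and [11] together, and uses no result from those papers. For reduced Ito polynomials the classification is theirs, and our contribution is the proof. We also remove the hypothesis $\gcd(q,s)=1$, and we show that the statements in [8] need an exception in order 2 (Type 0) and in order 3 (Type I).

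Several ideas are borrowed, and are proved afresh below.

- Comparing the coefficients of $x^q$ and $x^{2q}$, and the telescoping sum (4), come from [8].
- Reading that comparison as equality in a weighted Turán inequality is due to [10], where it is done for Type III after the Dmitriev–Dynkin reduction. Our greedy proof of this step adapts Erdős's proof of Turán's theorem [3].
- The evaluation at $x=1$, and versions of the hubs of Section 4 and the four-point comparison of Section 6, appear for Type II in [11].

## 2. The theorem

The digraph of $A$ has an arc $i\to j$ of weight $A_{ij}$ whenever $A_{ij}>0$. Permutation similarity is relabelling of the vertices. Cycles are directed and have no repeated vertex, and a loop is a 1-cycle. Two cycles *meet* if they share a vertex.

Choose nonnegative integers $m_1,\dots,m_d$ with sum $m$, and numbers $a_{t,j}\in(0,1]$ for $1\le t\le d$ and $0\le j\le m_t$. Split the $n$ vertices into ordered blocks $V_1,\dots,V_d$, indexed modulo $d$. Write $(t,i)$ for the $i$th vertex of $V_t$.

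**Ring form** (for $s\ge qd$). The block $V_t$ has $q+m_t$ vertices. The *main arcs* form one $n$-cycle, running through $V_1,\dots,V_d$ in order. The *side arcs* are
$$(t,q+j)\to(t,1+j),\qquad 0\le j\le m_t.$$

**Necklace form** (for $s<qd$, which forces $d\ge2$). Each block has $q$ vertices. The *main arcs* form $d$ cycles, one running through each block in order. The *side arcs* are
$$(t,q-m_t+j)\to(t+1,1+j),\qquad 0\le j\le m_t.$$

In both forms, side arc $j$ of $V_t$ has weight $1-a_{t,j}$, and is absent if this is zero. The main arc with the same tail has weight $a_{t,j}$. All other main arcs have weight 1.

**Theorem 1.** *Suppose that $s\ne2q$ and $2n\ne3q$. Up to permutation similarity, the realisations are exactly:*

- *if $s\ge qd$, the matrices in ring form with $\prod_j a_{t,j}=\alpha$ for every $t$;*
- *if $s<qd$, the matrices in necklace form with $\prod_j a_{t,j}=\beta$ for every $t$.*

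Among reduced Ito polynomials, the hypothesis excludes only Type 0 with $n=2$ and Type I with $n=3$. The conclusion is false there, and Section 7 gives the correct answer. We assume the hypothesis in Sections 3–6.

## 3. The cycles of a realisation

The weight $w(C)$ of a cycle $C$ is the product of its arc weights, and $|C|$ is its length. For a set $K$ of cycles put $w(K)=\sum_{C\in K}w(C)$. Expanding the determinant and splitting each permutation into cycles gives the standard formula [1]
$$\det(I-xA)=\sum_{F}\ \prod_{C\in F}\bigl(-w(C)x^{|C|}\bigr), \tag{2}$$
where $F$ runs over all families of pairwise vertex-disjoint cycles, including the empty family.

**Lemma 2.** *An $n\times n$ stochastic matrix is a realisation if and only if both of the following hold.*

*(a) Its $q$-cycles split into $d$ classes, each of total weight $\beta$, such that two $q$-cycles meet exactly when they are in the same class.*

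*(b) Every other cycle has length $s$.*

*Every realisation has an $s$-cycle.*

*Proof.* Suppose (a) and (b) hold. Since $s+q>n$, an $s$-cycle meets every cycle. So (2) equals $(1-\beta x^q)^d-\gamma x^s$, where $\gamma$ is the total weight of the $s$-cycles. As $\det(I-A)=0$, we get $\gamma=\alpha^d$.

Conversely, suppose (1) holds. The lowest nonconstant term of (2) comes from the shortest cycles, without cancellation. So the shortest cycles have length $q$, and the set $Q$ of $q$-cycles has $w(Q)=d\beta$.

A family covering exactly $2q$ vertices is either a pair of $q$-cycles, counted positively in (2), or one $2q$-cycle, counted negatively. Since $s\neq 2q$, the coefficient of $x^{2q}$ is $\binom d2\beta^2$. Hence the sum of $w(C)w(C')$ over ordered pairs of disjoint $q$-cycles is at least $d(d-1)\beta^2$. Let $N(C)$ be the set of $q$-cycles meeting $C$, including $C$ itself. Subtracting from $w(Q)^2=d^2\beta^2$ gives
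$$\sum_{C\in Q}w(C)\,w(N(C))\le d\beta^2.$$

Now partition $Q$ greedily. Put $R_1=Q$. While $R_t$ is nonempty, choose $C_t\in R_t$ so that $K_t=N(C_t)\cap R_t$ has least weight, and put $R_{t+1}=R_t\setminus K_t$. The cycles $C_t$ are pairwise disjoint and $n<(d+1)q$, so this produces $r\le d$ classes $K_1,\dots,K_r$. By the choice of $C_t$,
$$w(N(C))\ge w(N(C)\cap R_t)\ge w(K_t)\qquad\text{for }C\in K_t. \tag{3}$$
With Cauchy–Schwarz, this yields
$$d\beta^2\ \ge\ \sum_{C\in Q}w(C)\,w(N(C))\ \ge\ \sum_{t=1}^r w(K_t)^2\ \ge\ \frac{(d\beta)^2}{r}\ \ge\ d\beta^2 .$$
So equality holds throughout. Thus $r=d$, every $w(K_t)$ equals $\beta$, and both inequalities in (3) are equalities.

The first equality in (3) says that no cycle meets a cycle of an earlier class. So cycles in different classes are disjoint, and $N(C)\subseteq K_t$ for $C\in K_t$. The second equality then gives $N(C)=K_t$. This proves (a).

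By (a), the families containing only $q$-cycles contribute exactly $(1-\beta x^q)^d$ to (2). The remaining families therefore contribute $-\alpha^dx^s$. Their lowest term comes, without cancellation, from the shortest cycles of length other than $q$. So such cycles exist and have length $s$. A cycle of length at least $s$ meets every cycle, so each remaining family is a single cycle. These terms all have the same sign, so all these cycles have length $s$. ∎

## 4. The two forms are realisations

Take a matrix in either form, for now with arbitrary $a_{t,j}\in(0,1]$. Define the *hub* $h_t$ of $V_t$ to be $(t,q)$ in ring form and $(t,q-m_t)$ in necklace form.

Every cycle uses an arc that is not of the type $(t,i)\to(t,i+1)$. Such an arc lands at or before the hub of a block, because $1+m_t\le q$ in ring form and $1+m_t\le q-m_{t+1}$ in necklace form. From there a walk is forced along main arcs to that hub. So every cycle contains a hub.

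Follow a walk from $h_t$ until it next reaches a hub. The possibilities are as follows.

| | Takes side arc $j$ | Takes no side arc |
|---|---|---|
| Ring | returns to $h_t$ in $q$ steps | advances to $h_{t+1}$ in $q+m_t$ steps |
| Necklace | advances to $h_{t+1}$ in $q-m_{t+1}$ steps | returns to $h_t$ in $q$ steps |

A cycle therefore consists of one return, of length $q$, or of $d$ advances, of total length $s$. The returns to $h_t$ are cycles inside $V_t$, and they all meet at $h_t$. Their total weight is $\prod_j a_{t,j}$ in necklace form. In ring form it is
$$\sum_{j=0}^{m_t}a_{t,0}\cdots a_{t,j-1}(1-a_{t,j})=1-\prod_{j=0}^{m_t}a_{t,j}. \tag{4}$$

By Lemma 2, a matrix in either form is a realisation if and only if it satisfies the product condition of Theorem 1. It remains to show that every realisation can be labelled so as to have the appropriate form.

## 5. If $s\ge qd$, every realisation has ring form

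Here $s=n$, so by Lemma 2 there is an $n$-cycle. Label the vertices by $\mathbb Z_n$ so that its arcs, the main arcs, are $i\to i+1$.

Any other arc forms, with a path of main arcs, a cycle of length less than $n$. That length must be $q$, so the arc has the form $i\to i+1-q$. Call these the side arcs, and let $S$ be the set of their tails. For $i\in S$ let $Z_i$ be the resulting $q$-cycle on $\{i+1-q,\dots,i\}$. Every $q$-cycle uses a side arc and so meets some $Z_i$. Hence every class of Lemma 2 contains some $Z_i$.

The *gaps* of a nonempty subset of $\mathbb Z_n$ are the forward distances from each element to the next; they sum to $n$. If consecutive elements $i,i'$ of $S$ have gap less than $q$, then $Z_i$ and $Z_{i'}$ meet, and so are in the same class.

**Claim.** *Some gap of $S$ is at least $q$.*

Suppose not. Then there is only one class, so $d=1$ and $q<n<2q$. Take a minimal nonempty $T\subseteq S$ all of whose gaps are less than $q$. Put $r=|T|$, so $r\geq2$. List the integers whose residues lie in $T$ as $\dots<i_0<i_1<\cdots$, so that $i_{k+r}=i_k+n$.

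We have $i_{k+1}-i_k<q$, and minimality gives $i_{k+1}-i_{k-1}\ge q$. That is,
$$i_{k-1}<i_{k+1}+1-q\le i_k.$$
Let $W_k$ be the path of main arcs from $i_{k+1}+1-q$ to $i_k$. By these inequalities, $W_1,\dots,W_r$ are disjoint. The side arc at $i_k$ joins the end of $W_k$ to the start of $W_{k-1}$, where $W_0=W_r$. We obtain a cycle of length
$$\sum_{k=1}^r\bigl(q-(i_{k+1}-i_k)\bigr)=rq-n.$$
This length is $q$ or $n$, and in either case $q$ divides $2n$. Since $q<n<2q$, we get $2n=3q$, which is excluded. This proves the claim.

Cut the $n$-cycle just after each element of $S$ that is followed by a gap of at least $q$. Call the resulting paths blocks. Each block ends at an element of $S$, and no element of $S$ is in its first $q-1$ positions. So each block has at least $q$ vertices, and each side arc goes from some position $q+j$ to position $1+j$ of the same block.

The $Z_i$ in one block belong to one class, while those in different blocks are disjoint. Hence there are exactly $d$ blocks. Writing their sizes as $q+m_t$, we have $\sum m_t=n-qd=m$. Since the row sums are 1, this is the ring form.

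## 6. If $s<qd$, every realisation has necklace form

Here $n=qd$, $d\ge2$ and $q(d-1)<s<qd$. Choose one $q$-cycle from each class. Their vertex sets, the blocks, partition the vertices.

There is no further arc inside a block, since it would create a cycle shorter than $q$. By Lemma 2(a), a $q$-cycle meets only one block. Call the arcs between different blocks side arcs. A cycle that uses a side arc thus has length $s>q(d-1)$, and so visits every block.

Form the loopless digraph whose vertices are the blocks, with an arc wherever there is a side arc. It contains a cycle, because an $s$-cycle exists. Each of its cycles lifts to a cycle of the original digraph through the same blocks, by joining side arcs with paths inside the blocks. So each of its cycles has length $d$. It is therefore a single $d$-cycle, since any further arc would create a shorter cycle.

Index the blocks so that all side arcs go from $V_t$ to $V_{t+1}$. Then:

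> $(*)$ Any choice of one side arc out of each block, joined by paths inside the blocks, gives a cycle of length $s$.

Call the heads of side arcs *entrances* and their tails *exits*.

**Claim.** *Each block can be numbered $1,\dots,q$ along its cycle so that every entrance is at most every exit.*

In the given block, take a longest path (possibly of length zero) from an entrance $e$ to an exit $f$. Number the block starting from $e=1$. By maximality, no entrance or exit is greater than $f$. If the claim fails for this numbering, there are an exit $f'$ and an entrance $e'$ with
$$e\le f'<e'\le f.$$
The paths inside the block from $e$ to $f$ and from $e'$ to $f'$ have lengths $f-e$ and $q+f'-e'$. By $(*)$, each extends to an $s$-cycle. So there are walks through the other blocks from $f$ to $e$, of length $s-f+e$, and from $f'$ to $e'$, of length $s-q-f'+e'$.

Go from $e$ to $f'$ inside the block, then to $e'$ outside, then to $f$ inside, and back to $e$ outside. This closed walk has length
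$$(f'-e)+(s-q-f'+e')+(f-e')+(s-f+e)=2s-q.$$
Decompose it into cycles. It uses a side arc, so one of these cycles has length $s$. The others have total length $s-q<s$, so they are $q$-cycles. Thus $q$ divides $s$, contradicting $q(d-1)<s<qd$. This proves the claim.

Number every block as in the claim. Define the *skip* of a side arc $(t,i)\to(t+1,1+j)$ to be $(q-i)+j\ge0$. In each block, a cycle from $(*)$ misses exactly the vertices before its entrance and those after its exit. So the skips of its $d$ side arcs sum to $n-s=m$.

Changing one side arc in $(*)$ shows that all side arcs out of $V_t$ have the same skip $m_t$, and $\sum m_t=m$. Each of these arcs has $i=q-m_t+j$ and $0\le j\le m_t$. Since the row sums are 1, this is the necklace form. Theorem 1 is proved. ∎

## 7. The Kirkland–Šmigoc statements

Let $P$ be the permutation matrix of the cycle $1\to2\to\dots\to n\to1$. For a diagonal matrix $D$ put
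$$M(D)=DP+(I-D)P^{\,n+1-q}.$$
The four parts below are Theorem 4.1, Theorem 5.1, Proposition 6.1 and Theorem 7.1 of [8].

**Corollary 3.** *Up to permutation similarity, the following hold.*

1. *In Type 0 with $n\ge3$, the only realisation is $\beta I+\alpha P$.*

2. *In Type I with $2n\neq3q$, the realisations are the matrices $M(D)$ with $D=\operatorname{diag}(a_1,\dots,a_{n+1-q},1,\dots,1)$, where $a_i\in(0,1]$ and $\prod a_i=\alpha$.*

3. *In Type II, the sparsest realisations consist of $d$ disjoint $q$-cycles in cyclic order, with one arc of weight $\alpha$ from each to the next. The cycle arc with the same tail has weight $\beta$, and all other arcs have weight 1. If $x_t$ is the distance along the $t$th cycle from its entrance to its exit, then the sequences that occur are exactly those with $0\le x_t\le q-1$ and $\sum x_t=n-m-d$.*

4. *In Type III, the sparsest realisations are the matrices $M(D)$ where $D$ has diagonal entries $\alpha$ in positions $kq+y_1+\dots+y_k$ for $1\le k\le d$, and 1 elsewhere. Here $y_1,\dots,y_d$ are arbitrary nonnegative integers with sum $m$.*

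*Proof.* Part 1 is the ring form with $q=1$ and $m=0$. Part 2 is the ring form with $d=1$, numbered starting from the hub.

The product conditions force at least one side arc out of each block, and exactly one is possible. So the sparsest realisations are those with one side arc per block. They have $n+d$ nonzero entries, and the product conditions fix their weights.

In Type II, the cycle through the side arcs has length $\sum(x_t+1)=s=n-m$. Conversely, given such $x_t$, take $m_t=q-1-x_t$ and use only side arc $j=0$ in each block.

In Type III, the gaps between the tails of the $d$ side arcs are at least $q$. Write them as $q+y_k$, and rotate the labels so that the last tail is $n$. Conversely, given the $y_k$, take $m_t=y_t$ and use only side arc $j=m_t$ in each block. ∎

**Without sparsity.** In ring form, tails of side arcs in the same block are at circular distance less than $q$. Tails in different blocks are at circular distance at least $q$. Together with $\prod_j a_{t,j}=\alpha$, these are the conditions of Conjecture 7.1 of [8], proved in [10]. The necklace form is the Type II parametrisation of [11], with a different numbering inside the blocks.

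**The excluded cases.** When $\gcd(q,s)=1$ there are two. In each, the trace, the determinant and the eigenvalue 1 determine the characteristic polynomial.

- *Type 0, $n=2$.* The realisations are all stochastic matrices of trace $2\beta$. Their diagonal entries need not be equal, so part 1 fails.

- *Type I, $n=3$, $q=2$.* The realisations are all stochastic matrices with zero diagonal and determinant $\alpha$. For example,
$$\frac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}$$
has characteristic polynomial $\lambda^3-\frac34\lambda-\frac14$. It has two $n$-cycles, whereas a ring form has only one by Section 4. So part 2 fails.

Theorems 4.1 and 5.1 of [8] must therefore be read with these exceptions. Replacing each vertex in these examples by a directed path on $g$ vertices, with arcs of weight 1, replaces $x$ by $x^g$ in (2). This gives counterexamples for all parameters with $s=2q$ or $2n=3q$, so the restriction on $q,d,s$ in Theorem 1 is sharp.

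**The endpoints.** If $\alpha=1$ and $s=n$, the right side of (1) is $1-x^n$. By (2) the shortest cycle has length $n$, so there is no other arc and $A$ is permutation similar to $P$. Thus the first half of Theorem 1 also holds for $\alpha=1$.

For $\alpha\in\{0,1\}$ the sparsest realisations are immediate in every type. A stochastic matrix with exactly $n$ nonzero entries is the matrix of a map of the vertex set to itself. For such a matrix (2) equals $\prod_C(1-x^{|C|})$, and this product determines the cycle lengths. So the sparsest realisations are the maps whose cycles are exactly $d$ cycles of length $q$ (for $\alpha=0$), or one cycle of length $s$ (for $\alpha=1$).

## References

[1] C. L. Coates, Flow-graph solutions of linear algebraic equations, *IRE Trans. Circuit Theory* 6 (1959), 170–187.

[2] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

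[3] P. Erdős, On the graph theorem of Turán (in Hungarian), *Mat. Lapok* 21 (1970), 249–251.

[4] H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.

[5] C. R. Johnson and P. Paparella, A matricial view of the Karpelevič theorem, *Linear Algebra Appl.* 520 (2017), 1–15.

[6] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.

[7] S. Kirkland, T. Laffey and H. Šmigoc, The Karpelevič region revisited, *J. Math. Anal. Appl.* 490 (2020), 124332.

[8] S. Kirkland and H. Šmigoc, Stochastic matrices realising the boundary of the Karpelevič region, *Linear Algebra Appl.* 635 (2022), 116–138. Statements and numbering are taken from arXiv:2110.01040.

[9] T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965), 533–540.

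[10] B. Verbeken and V. Ginis, The Type III realisation conjecture of Kirkland and Šmigoc, arXiv:2607.27219 (2026).

[11] B. Verbeken and V. Ginis, Stochastic realisers of non-degenerate full-degree Type II reduced Ito polynomials, arXiv:2609.26055 (2026).
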